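\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\half}{\tfrac12}
\newcommand{\thalf}{\tfrac32}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Tilings by Crosses with Arms of Real Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzaglo and Etzion found the dimensions in which the cross with arms of
length $1/2$ tiles Euclidean space. We treat every non-integer arm
length $k$. For $n\ge2$, translates of the $(k,n)$-cross tile $\R^n$ if
and only if either $2k+1$ is an integer and there is a perfect
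single-error-correcting code of length $n$ over $2k+1$ symbols, or
$k=1/2$ and $n=3^t-1$. The answer is explicit when $2k+1$ is a power of
two or is not an integer, and in these cases it does not change if the
crosses may be rotated. We also show that if $k$ is a prime power and
all prime factors of $2kn+1$ exceed $k$, then a tiling by translates
exists only if a lattice tiling does. Together these results determine
the dimensions which admit a tiling by translates for every real $k<9/2$
except $k=5/2$. That case is equivalent to the open existence problem
for perfect codes over six symbols.
\end{abstract}

\noindent{\bf Keywords:} cross, group splitting, perfect code, perfect
dominating set, tiling.

\medskip
\noindent{\bf AMS subject classifications:} 05B45, 11H71, 52C22, 94B25.

\section{Introduction}

Tilings by crosses lie between discrete geometry and coding theory. The
$(k,n)$-\emph{cross} is obtained from an $n$-dimensional unit cube by
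attaching an arm of length $k$ to each of its $2n$ facets. The
definition makes sense for every real $k>0$, and the basic question is
for which pairs $(k,n)$ this shape tiles $\R^n$.

Most of the literature takes $k$ to be an integer. The $(1,n)$-cross
tiles in every dimension, by a theorem of Golomb and Welch~\cite{GW}.
For larger integers $k$, integer lattice tilings correspond to
splittings of finite abelian groups and have been studied in that
form~\cite{Cha,HS,Stein,SS}. Less is known without the lattice
assumption. If the volume $2kn+1$ is a prime, then a tiling by
translates implies a lattice tiling, by a theorem of Szegedy~\cite{Sze}
(see also Horak and Kim~\cite{HK}).

For non-integer $k$ the closest earlier work is that of Buzaglo and
Etzion~\cite{BE}. They proved that the $(\half,n)$-cross tiles $\R^n$
with translation vectors in $\half\Z^n$ if and only if $n=2^t-1$ or
$n=3^t-1$. A standard rounding argument extends this to all translation
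vectors. They also noted that a perfect code over $q$ symbols gives a
tiling by crosses with arms of length $(q-1)/2$. Here and below,
\emph{perfect code} means a perfect single-error-correcting code in the
Hamming metric.

We show that these constructions account for all pairs $(k,n)$ with $k$
not an integer. More precisely, let $n\ge2$ and $k\notin\Z$. We prove
the following (Theorems~\ref{thm:main} and~\ref{thm:congruent}).
\begin{itemize}
\item If $2k\notin\Z$, there is no tiling, even by congruent copies.
\item If $k=\half$, a tiling by congruent copies exists if and only if
$n=2^t-1$ or $n=3^t-1$.
\item If $2k+1=2^s\ge4$, a tiling by congruent copies exists if and only
if $n=(2^{st}-1)/(2^s-1)$.
\item For every $k\in\{\thalf,\tfrac52,\tfrac72,\ldots\}$, a tiling by
translates exists if and only if there is a perfect code of length $n$
over $2k+1$ symbols.
\end{itemize}
Tilings in which the crosses are not parallel do occur
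(Example~\ref{ex:rot}), so the statements on congruent copies are not
immediate from those on translates. By a different method we remove the
lattice assumption for integer $k$, provided that $k$ is a prime power
and no prime $p\le k$ divides $2kn+1$. The same method decides the
existence of a tiling by translates in every dimension for $k=2,3,4$
(Theorem~\ref{thm:integer}).

Two things are left open. The first is the case of the remaining
integer parameters. The second is that, when $2k+1$ is an even integer
and not a power of two, our criterion is an equivalence and not a list
of dimensions. It is a well known conjecture that there is no perfect
code of length $n\ge2$ over an alphabet whose size is not a prime power
(see~\cite{Pot}), and we do not settle it. We do prove that these
crosses have no lattice tiling (Theorem~\ref{thm:lattice}).

Section~\ref{sec:basic} contains the definitions and describes how a
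tiling meets a line or a plane. Section~\ref{sec:non} proves the
necessary conditions. Section~\ref{sec:exist} combines them with
constructions to obtain the main theorems.

\section{Basic Concepts}\label{sec:basic}

Unless stated otherwise $n\ge2$, $k>0$ is real, and
\[
q=2k+1,\qquad N=2kn+1 .
\]
The $(k,n)$-cross $C$ is the union of the $n$ \emph{bars}
\[
\{x\in\R^n : |x_i|\le q/2,\ |x_j|\le\half \text{ for all } j\ne i\},
\qquad 1\le i\le n .
\]
Its volume is $N$, its \emph{core} is $[-\half,\half]^n$, and its
\emph{directions} are the unit vectors $\pm e_1,\ldots,\pm e_n$. Its
\emph{tip} in direction $\pm e_i$ is the facet $x_i=\pm q/2$ of the
$i$-th bar. These terms carry over to congruent copies of $C$. Two
copies with the same directions are translates of each other.

A \emph{tiling} is a family of congruent copies of $C$, called
\emph{tiles}, which cover $\R^n$ and have disjoint interiors. A bounded
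set meets only finitely many tiles, and an interior point of a tile lies
in no other tile. A tiling is \emph{translational} if it has the form
$\{C+t:t\in T\}$, and we then identify it with $T$. It is a
\emph{lattice tiling} if $T$ is a subgroup of $\R^n$.

For an integer $q$, a \emph{perfect code} of length $n$ over $q$ symbols
is a subset of $\Z_q^n$ such that the Hamming spheres of radius one
about its elements partition $\Z_q^n$. If $q$ is a prime power, the
Hamming codes are perfect codes of length $(q^t-1)/(q-1)$ for all
$t\ge1$.

\begin{lemma}\label{lem:divide}
Let $\rho$ be a positive integer. If $X+\rho u$ is a tile for every tile
$X$ and every direction $u$ of $X$, then $N$ divides $\rho^n$.
\end{lemma}
\begin{proof}
The tiles fall into classes, each consisting of the translates of one
tile by a rotated copy of $\rho\Z^n$. Each class covers a set of density
$N/\rho^n$. Hence the number of classes is finite and equals $\rho^n/N$.
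\end{proof}

The next lemma is the rounding argument mentioned in the introduction
(compare~\cite{SS}).

\begin{lemma}\label{lem:round}
{\rm(a)} If $k$ is an integer, a translational tiling exists if and only
if $\Z^n$ can be partitioned into translates of $C\cap\Z^n$.

{\rm(b)} If $q$ is an integer, a translational tiling $T$ with
$T+q\Z^n=T$ exists if and only if there is a perfect code of length $n$
over $q$ symbols.
\end{lemma}
\begin{proof}
For $D\subseteq\Z^n$ put $\hat D=D+[-\half,\half]^n$. A partition of
$\Z^n$ into translates of $D$ gives a covering of $\R^n$ by translates
of $\hat D$ with disjoint interiors. Conversely, given such a covering
by sets $\hat D+t$, choose $c\in\R^n$ so that no coordinate of any $t-c$
lies in $\half+\Z$. Let $\bar t$ be the integer point nearest to $t-c$.
For $z\in\Z^n$, the point $c+z$ lies in $\hat D+t$ exactly when
$z\in D+\bar t$, and it is then an interior point. So the sets
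$D+\bar t$ partition $\Z^n$.

For (a) take $D=C\cap\Z^n$. For (b) let $D$ consist of the integer
points with at most one coordinate not divisible by $q$. Then
$\hat D=C+q\Z^n$, and the crosses in this union have disjoint interiors.
\end{proof}

For the rest of this section fix a tiling and an orthonormal basis
$e_1,\ldots,e_n$. A \emph{wall} is a hyperplane which contains a facet
of a bar of a tile. Call a point $c$ \emph{generic} if $c\notin A+E$
whenever $A$ is a nonempty intersection of walls, $E$ is spanned by a
subset of the basis, and $\dim E<\operatorname{codim}A$. This excludes
countably many proper affine subspaces. Thus almost every point of
$\R^n$ is generic, and so is almost every point of any plane through a
generic point.

If $c$ is generic, then $c$ lies on no wall, no point of the line
$c+\R e_i$ lies on two walls, and no point of the plane
\[
\Pi_{ij}=c+\R e_i+\R e_j \qquad (i\ne j)
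\]
lies on three walls with linearly independent normals. Almost every
point of such a line or plane lies on no wall, and hence in exactly one
tile.

\begin{lemma}\label{lem:line}
Let $c$ be generic. If the line $c+\R e_i$ meets a tile with direction
$e_i$, then the tiles cut this line into consecutive intervals, each of
length $1$ or $q$.
\end{lemma}
\begin{proof}
A tile with direction $e_i$ which meets the line does so in an interval
of length $1$ or $q$. An endpoint $P$ of this interval lies on a wall
perpendicular to $e_i$, and so on no other wall. Some other tile
contains points of the line beyond $P$ and arbitrarily close to it. That
tile has $P$ on its boundary, so it has the same wall, and $e_i$ is one
of its directions. Now repeat the argument, in both senses along the
line.
\end{proof}

We use the coordinates $(x_i,x_j)$ in $\Pi_{ij}$ and regard $e_i$ as
pointing right and $e_j$ as pointing up. Suppose that a tile with center
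$y$ has the directions $\pm e_i,\pm e_j,\pm w_3,\ldots,\pm w_n$. Its
intersection with $\Pi_{ij}$ is
\begin{itemize}
\item a planar $(k,2)$-cross, if all the numbers $|\ip{y-c}{w_l}|$ are
less than $\half$;
\item a unit square, if one of these numbers lies between $\half$ and
$q/2$ and the others are less than $\half$;
\item empty, otherwise.
\end{itemize}
In the first two cases we call the intersection a \emph{piece}. It is
centered at $(y_i,y_j)$ and its edges are horizontal or vertical. Tiles
which do not have both $e_i$ and $e_j$ as directions may also meet
$\Pi_{ij}$, but their intersections are not called pieces.

Two edges \emph{face each other at distance $g>0$} if they contain
opposite sides of a nondegenerate rectangle and are $g$ apart. Applying
Lemma~\ref{lem:line} to the line which is perpendicular to these edges
and passes through a generic point of the rectangle, we obtain

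\begin{cor}\label{cor:gap}
If two edges of pieces face each other at distance $g<q$, then $g$ is an
integer.
\end{cor}

Let $Q$ be an open quadrant of $\Pi_{ij}$ with apex $P$ and with
horizontal and vertical sides. We call $Q$ a \emph{notch} if, in a
neighborhood of $P$, each side of $Q$ runs along an edge of a piece
which does not enter $Q$. The same piece may serve for both sides.

\begin{lemma}\label{lem:notch}
Near its apex $P$, a notch is filled by a single piece, which has a
convex corner at $P$. For an upper right quadrant this piece is a square
centered at $P+(\half,\half)$, or a cross centered at $P+(\half,q/2)$ or
at $P+(q/2,\half)$.
\end{lemma}
\begin{proof}
The point $P$ lies on walls with normals $e_i$ and $e_j$. By genericity
every wall through $P$ has its normal in $\R e_i+\R e_j$. Therefore a
bar which contains $P$ meets $\Pi_{ij}$, near $P$, in the whole plane,
in a half-plane, or in a right-angled sector whose sides are parallel to
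two directions of its tile. Some bar meets $Q$ arbitrarily close to $P$.
It cannot cross a side of $Q$ near $P$, since another tile lies just
beyond that side. So it gives a right-angled sector equal to the closure
of $Q$, and its tile has the directions $e_i$ and $e_j$. The piece of
this tile does not cross the sides of $Q$ either, so $P$ is a convex
corner of it. The three centers listed are the only possible ones.
\end{proof}

\section{The Nonexistence of Tilings}\label{sec:non}

In Subsection~\ref{sec:tips} we find, for non-integer $k$, the tiles
which can lie beyond a tip. This forces periodicity unless $k=\half$,
the case treated in Subsection~\ref{sec:half}.
Subsection~\ref{sec:int}, on integer $k$, is independent of the other
two.

\subsection{Tiling for non-integer $k$}\label{sec:tips}

Throughout this subsection $k\notin\Z$. The idea is to fill the notches
along both sides of an arm, one after another. Since the length of the
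arm is not an integer, the last pieces normally project past the tip and
leave a slot of width one.

\begin{lemma}\label{lem:plane}
Let $C$ be a tile and let $c$ be a generic point of its core. Then in
each plane $\Pi_{ij}$ one of the following holds.
\begin{enumerate}
\item[\rm(a)] The square centered at $(k+1,0)$ is a piece.
\item[\rm(b)] The cross centered at $(q,0)$ is a piece, and $q\in\Z$.
\item[\rm(c)] $k=\half$, and the two crosses centered at $(\thalf,\pm1)$
are pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
The piece of $C$ is the cross centered at $(0,0)$. Put
$h=\lceil k\rceil$ and $P_m=(m+\half,\half)$. The upper right quadrant
at $P_0$ is a notch. Suppose that the upper right quadrant at $P_m$ is a
notch, where $m$ is an integer and $0\le m<k$. In the first two cases of
Lemma~\ref{lem:notch}, the piece which fills it has the edge
$P_mP_{m+1}$ and a convex corner at $P_{m+1}$. If $m+1<k$, the upper
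right quadrant at $P_{m+1}$ is then again a notch. We therefore find one
of the following above the right arm of $C$:
\begin{itemize}
\item an \emph{overhang}, that is, a piece which contains the unit
square centered at $(h,1)$ and has the lower side of this square as an
edge;
\item a \emph{hook}, that is, a piece which is a cross centered at
$(m+k+1,1)$, where $m$ is an integer and $0\le m<k$.
\end{itemize}
By symmetry there is also a reflected overhang or hook below the arm.

\smallskip\noindent{\bf Case 1:} There is a hook, say above the arm, and
$k>1$. The vertical bar of the hook reaches down to height $\half-k$.
Between the heights $\half-k$ and $-\half$, its left edge faces the
right edge of the lower arm of $C$ at distance $m+k<q$. This contradicts
Corollary~\ref{cor:gap}.

\smallskip\noindent{\bf Case 2:} There is a hook, say above the arm, and
$k<1$. Now $m=0$ and $h=1$, and the lowest edge of the hook is
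$[k+\half,k+\thalf]\times\{\half-k\}$. An overhang below the arm would
have the edge $[\half,\thalf]\times\{-\half\}$. These edges would face
each other at distance $1-k$, contrary to Corollary~\ref{cor:gap}. So
there is a second hook, centered at $(k+1,-1)$. The vertical bars of the
two hooks do not overlap, so $1-2k\ge0$. If $1-2k>0$, their ends face
each other at this distance, which is again impossible. Hence $k=\half$
and (c) holds.

\smallskip\noindent{\bf Case 3:} There are overhangs on both sides.
Since $h-1<k<h$, the point $P=(k+\half,-\half)$ lies in the interior of
the top edge of the lower overhang. So the upper right quadrant at $P$
is a notch. It is filled by the square centered at $(k+1,0)$, the cross
centered at $(k+1,k)$, or the cross centered at $(q,0)$. The first
possibility is (a). In the second, the vertical bar of the cross would
pass through the bottom edge of the upper overhang, which is impossible.
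In the third, the upper arms of this cross and of $C$ face each other at
distance $2k<q$. Then $2k\in\Z$ and (b) holds.
\end{proof}

\begin{lemma}\label{lem:tip}
Let $u$ be a direction of a tile $X$. Then one of the following holds.
\begin{enumerate}
\item[\rm(A)] $q\in\Z$ and $X+qu$ is a tile.
\item[\rm(B)] $k=\half$, and for some direction $v\perp u$ of $X$ both
$X+\thalf u+v$ and $X+\thalf u-v$ are tiles.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates with $X=C$ and $u=e_1$. Let $c$ be a generic point of
the core, and let $Y$ be the tile which follows $C$ on the line
$c+\R e_1$. For each $j\ne1$, the pieces given by Lemma~\ref{lem:plane}
cover a rectangle $[q/2,q/2+\varepsilon]\times[-\half,\half]$ of
$\Pi_{1j}$, so one of them is $Y\cap\Pi_{1j}$. In particular every $e_j$
is a direction of $Y$, and $Y=C+y$ for some $y$.

Suppose first that $|y_j-c_j|<\half$ for all $j\ne1$. Then each
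$Y\cap\Pi_{1j}$ is a cross and $|y_j|<1$. So we are in case (b) of
Lemma~\ref{lem:plane} for every $j$. Hence $y=qe_1$ and (A) holds.

Otherwise, since the line meets $Y$, exactly one index $j\ne1$ has
$|y_j-c_j|>\half$. For this index $Y\cap\Pi_{1j}$ is a cross and
$y_j\ne0$, so we are in case (c). For $l\ne1,j$ the piece
$Y\cap\Pi_{1l}$ is a square, so we are in case (a) and $y_l=0$. Thus
$k=\half$ and $y=\thalf e_1\pm e_j$. The sign is that of $c_j$, because
$|y_j-c_j|<1$.

If (A) fails, this conclusion holds for every generic $c$ in the core.
Two tiles $C+\thalf e_1+v$ and $C+\thalf e_1+v'$, with $v\perp v'$ among
$\pm e_2,\ldots,\pm e_n$, would share the interior point
$\thalf e_1+\frac14(v+v')$. So $j$ does not depend on $c$. As $c_j$ can
have either sign, (B) holds.
\end{proof}

\begin{remark}\label{rem:front}
In both cases of Lemma~\ref{lem:tip} the listed tiles cover the box of
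height $k$ erected outward on the tip of $X$ in direction $u$. No other
tile has an interior point in this box. In particular (A) and (B)
exclude each other, and $v$ is unique up to sign.
\end{remark}

\begin{theorem}\label{thm:period}
Let $k\notin\Z$ and $k\ne\half$. If a tiling exists, then $q$ is an
integer and $N$ divides $q^n$. Every translational tiling $T$ satisfies
$T+q\Z^n=T$.
\end{theorem}
\begin{proof}
Case (A) of Lemma~\ref{lem:tip} holds for every tile and each of its
directions. The divisibility follows from Lemma~\ref{lem:divide}.
\end{proof}

For lattice tilings we can say more. The proof combines the sliding of
columns, familiar from Keller's work on cube tilings~\cite{Kel}, with
Lenstra's argument on perfect group codes~\cite{Len}.

\begin{theorem}\label{thm:lattice}
If $k\notin\Z$ and a lattice tiling exists, then $q$ is a power of two.
\end{theorem}
\begin{proof}
Suppose not, and let $\Lambda$ be the lattice. By
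Theorem~\ref{thm:period}, $q$ is an even integer and
$\Lambda\supseteq q\Z^n$. Write $q=q_1q_2$, where $q_1>1$ is a power of
two and $q_2>1$ is odd.

We claim that each $y\in\Lambda\setminus q\Z^n$ has at least three
coordinates in $\Z\setminus q\Z$. Consider any translational tiling $T$
and a line $c+\R e_i$ with $c$ generic. If one of the intervals on this
line has length $q$, then by periodicity all do. Otherwise all have
length one. In both cases their midpoints are congruent modulo one.
Hence the union of the tiles $C+t$ with $t_i\notin\Z$ is a union of
lines parallel to $e_i$, and sliding these tiles together along $e_i$
gives another tiling. Starting from $\Lambda$, slide by $-y_ie_i$ in
turn for each $i$ with $y_i\notin\Z$. The tiles in $C+q\Z^n$ stay fixed.
Those in $C+y+q\Z^n$ move to $C+y'+q\Z^n$, where $y'$ is $y$ with its
non-integer coordinates replaced by zero. These two unions do not
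overlap, so the Hamming spheres of radius one about $0$ and $y'$ in
$\Z_q^n$ are disjoint. This proves the claim.

The group $\Lambda/q\Z^n$ has order $q^n/N$. Write it as
$H_1\times H_2$, where $H_1$ is a $2$-group and $|H_2|$ is odd. For
$r=1,2$ let $A_r$ be the subgroup of $\Z_q$ of order $q_r$. By the
claim, the difference of two distinct elements of $H_r$ has at least
three coordinates in $A_r\setminus\{0\}$. Choose a map $\R/q\Z\to A_r$
which is injective on each coset of $A_r$, and apply it to every
coordinate. This turns $H_r$ into a code over $q_r$ symbols with $|H_r|$
words and minimum distance at least three. The sphere packing bound
gives
\[
\frac{q^n}{N}\le\frac{q_1^n}{1+n(q_1-1)}\cdot\frac{q_2^n}{1+n(q_2-1)}
=\frac{q^n}{N+n(n-1)(q_1-1)(q_2-1)},
\]
a contradiction.
\end{proof}

\subsection{Tiling for $k=1/2$}\label{sec:half}

Now let $k=\half$. We follow the plan of~\cite[Section~3]{BE}: a pairing
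of coordinates gives a parity condition, and this leads to a period.
Since the tiles need not be parallel, the pairing has to be obtained in
a different way.

We say that there is an \emph{arrow} $u\to v$ at $X$ if case (B) of
Lemma~\ref{lem:tip} holds. Thus $u\to v$ and $u\to-v$ mean the same, and
at most one arrow starts at a given direction $u$.

\begin{lemma}\label{lem:arrow}
If $u\to v$ at $X$, then $-u\to v$ at both tiles $X+\thalf u\pm v$, and
no arrow at $X$ starts at $v$ or at $-v$.
\end{lemma}
\begin{proof}
Let $X'=X+\thalf u+v$. Half of the tip of $X'$ in direction $-u$ rests
on the arm of $X$ in direction $v$. By Remark~\ref{rem:front}, $X$ is
one of the tiles which Lemma~\ref{lem:tip} lists for this tip. Hence
$-u\to v$ at $X'$, and $X'-\thalf u+v=X+2v$ is a tile. So no arrow at
$X$ starts at $v$. The same argument applies to $-v$.
\end{proof}

\begin{lemma}\label{lem:parity}
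Let $e_1,\ldots,e_n$ be an orthonormal basis consisting of directions of
a tile $X$. Join $i$ and $j$ by an edge if $e_i\to e_j$ or $e_j\to e_i$
at $X$. Then every degree in this graph is congruent to $n-1$ modulo
two.
\end{lemma}
\begin{proof}
Assume that $X=C$. Only finitely many tiles touch $C$. So we can choose
$0<\delta<\half$ such that, for the center $y$ and each direction $w$ of
any of them,
\begin{equation}\label{eq:delta}
\|w\|_\infty>1-2\delta\ \Rightarrow\ \|w\|_\infty=1,\qquad
|\ip yw-1|\le2\delta\ \Rightarrow\ \ip yw=1 .
\end{equation}
Take a generic point $c$ with positive coordinates and Euclidean norm at
most $\delta$, and fix $i$. For $j\ne i$ let $Y_j$ be the tile which
fills the upper right notch at $(\half,\half)$ in $\Pi_{ij}$.

The piece of $Y_j$ is a cross if and only if $j$ is a neighbor of $i$.
Indeed, if $e_i\to e_j$ then $Y_j=C+\thalf e_i+e_j$, whose piece is the
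cross centered at $(\thalf,1)$. Conversely, if the piece is this cross,
then $Y_j$ follows $C$ on the line $c+\R e_i$, since $c_j>0$, and
Remark~\ref{rem:front} gives $e_i\to e_j$. In the same way the cross
centered at $(1,\thalf)$ corresponds to $e_j\to e_i$.

Now let $j\ne i$ be a non-neighbor of $i$, and let $y$ be the center of
$Y_j$. The piece of $Y_j$ is the square centered at $(y_i,y_j)=(1,1)$.
So $Y_j$ has a unique direction $w\perp e_i,e_j$ with
\[
\ip{y-c}{w}=\half+\tau,\qquad 0<\tau<\half,
\]
and $|\ip{y-c}{w'}|<\half$ for all its directions $w'\perp e_i,e_j,w$.

The point $c+\tau w$ is not interior to the core of $C$. For otherwise
take $\tau'$ slightly larger than $\tau$. The plane $\Pi_{ij}+\tau'w$
would pass through the interiors of the cores of both $C$ and $Y_j$, and
its point with $(x_i,x_j)=(\frac34,\frac14)$ would be interior to both
tiles. Hence $\tau\|w\|_\infty\ge\half-\delta$. This gives
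$\|w\|_\infty>1-2\delta$ and $\tau\ge\half-\delta$, and so
$\ip yw=\half+\tau+\ip cw$ is within $2\delta$ of $1$.
By~\eqref{eq:delta}, $w=\pm e_l$ for some $l\ne i,j$, and $\ip yw=1$.
Then $\ip cw=\half-\tau>0$, so $w=e_l$ and $y_l=1$.

Since $\half<y_j-c_j<1$, it follows that $Y_j$ meets $\Pi_{il}$ in the
square centered at $(1,1)$, with $e_j$ in the role of $w$. Thus
$Y_l=Y_j$, the index $l$ is also a non-neighbor of $i$, and the same
construction applied to $l$ returns $j$. The non-neighbors of $i$ are
therefore matched in pairs.
\end{proof}

\begin{theorem}\label{thm:half}
If congruent copies of the $(\half,n)$-cross tile $\R^n$, then $n=2^t-1$
or $n=3^t-1$ for some $t\ge1$.
\end{theorem}
\begin{proof}
Suppose that $u\to v$ at a tile $X$. By Lemma~\ref{lem:arrow} no arrow
at $X$ ends at $\pm u$. So $u$ has degree one in the graph of any basis
which contains it, and $n$ is even by Lemma~\ref{lem:parity}.

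If $n$ is odd there are therefore no arrows. Lemmas~\ref{lem:tip}
and~\ref{lem:divide} show that $N=n+1$ divides $2^n$.

Let $n$ be even, so that all degrees are odd, and let $u\to v$ at $X$.
In a basis which contains $u$ and $v$, replace $u$ by $-u$. This affects
only the edges at $u$, and the degree of $v$ stays odd. So $-u$ is
joined to $v$, which means that $-u\to v$ at $X$. Together with
Lemma~\ref{lem:arrow}, this shows that the set of tiles at which
$u\to v$ is invariant under the four translations $\pm\thalf u\pm v$.
Hence it is invariant under the translations $\pm3u$ and $\pm2v$. Since
no degree is zero, every direction $w$ of every tile $X$ is the start or
the end of an arrow, and so $X+6w$ is a tile. By Lemma~\ref{lem:divide}
the odd number $n+1$ divides $6^n$, so it is a power of three.
\end{proof}

\subsection{Tiling for integer $k$}\label{sec:int}

Let $k$ be a positive integer and $M=\{\pm1,\ldots,\pm k\}$. We call a
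prime $p$ \emph{$k$-split} if there is a set
$S\subseteq\Z_p\setminus\{0\}$ such that every nonzero element of $\Z_p$
equals $ms$ for exactly one pair $(m,s)\in M\times S$. In that case
$p=2k|S|+1$.

We start with a fact about arbitrary tiles of $\Z^n$. It sharpens a
necessary condition of Horak and Kim~\cite{HK} by prescribing the prime
$p$, and the proof builds on their polynomial method. The Vandermonde
step at the end also appears in~\cite{TZ}.

\begin{lemma}\label{lem:char}
Let $F\subset\Z^n$ be finite, and suppose that the sets $F+t$, $t\in T$,
partition $\Z^n$. For every prime $p$ dividing $|F|$ there are $a\ge1$
and a homomorphism $\chi$ from $\Z^n$ to the complex $p^a$-th roots of
unity such that $\sum_{v\in F}\chi(v)=0$.
\end{lemma}
\begin{proof}
Let $R=\Q[x_1^{\pm1},\ldots,x_n^{\pm1}]$ act on functions on $\Z^n$ by
$(x^vf)(z)=f(z-v)$, and put $F_r=\sum_{v\in F}x^{rv}$. The dilation
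lemma~\cite{HK,Sze} states that $F_r1_T=1$ for every positive integer
$r$ coprime to $|F|$. Let $I$ be the ideal generated by these $F_r$. By
linearity, for each $G\in I$ the function $G1_T$ is the constant
$G(1,\ldots,1)/|F|$.

Let $\Sigma$ be the multiplicative set generated by the polynomials
$1+x^v+\cdots+x^{(\ell-1)v}$, where $v\in\Z^n$ and $\ell\ne p$ is a
prime. If $G\in\Sigma$, then $G1_T$ has integer values and
$p\nmid G(1,\ldots,1)$, so $G\notin I$. Hence some prime ideal
$\mathfrak p\supseteq I$ is disjoint from $\Sigma$. Let $K$ be the field
of fractions of $R/\mathfrak p$, which has characteristic zero, and let
$\theta(v)\in K$ be the image of $x^v$.

Since $\mathfrak p\cap\Sigma=\varnothing$, the finitely generated group
$\theta(\Z^n)$ has no element of prime order $\ell\ne p$. So it is a
direct product $W\times V$, where $W$ is cyclic of order $p^a$ and $V$
is torsion-free. Write $\theta(v)=\chi(v)\eta(v)$ accordingly, and put
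$b=p^a|F|$. For all integers $s\ge0$ we have $F_{1+sb}\in\mathfrak p$,
that is,
\[
\sum_{z\in\eta(F)}\Bigl(z\sum_{v\in F,\ \eta(v)=z}\chi(v)\Bigr)(z^b)^s=0 .
\]
The elements $z^b$ are distinct, so by the Vandermonde determinant every
inner sum vanishes. Hence $\sum_{v\in F}\chi(v)=0$, and in particular
$a\ge1$. Finally, embed the cyclotomic field $\Q(W)$ in the complex
numbers.
\end{proof}

For a cross, the character $\chi$ yields a multiple splitting of $\Z_p$
whose multiplicity is coprime to $k$. When $k$ is a prime power, we turn
it into a true splitting by the count of cyclotomic factors that
underlies Newman's theorem on tiles of prime power size~\cite{New}.

\begin{theorem}\label{thm:split}
Let $k$ be a prime power. If a translational tiling exists, then every
prime $p>k$ which divides $N$ is $k$-split.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:round}(a) we can apply Lemma~\ref{lem:char} to
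$F=\{0\}\cup\{me_i:m\in M,\ 1\le i\le n\}$. Write
$\chi(e_i)=\zeta^{s_i}$, where $\zeta$ is a primitive $p^a$-th root of
unity and $s_i\in\Z_{p^a}$. Let $H\cong\Z_p$ be the subgroup of order
$p$ in $\Z_{p^a}$. The minimal polynomial of $\zeta$ is
$\sum_{j=0}^{p-1}x^{jp^{a-1}}$. Hence, in the multiset formed by $0$ and
all the $ms_i$, the elements of $H$ have a common multiplicity
$\lambda$. Each $m\in M$ is a unit modulo $p^a$. So the multiplicity of
$0$ is
\[
\lambda=1+2k\,|\{i:s_i=0\}| ,
\]
and $ms_i\in H\setminus\{0\}$ exactly when $s_i\in H\setminus\{0\}$. Let
$J$ be the set of these indices $i$, and identify $H$ with $\Z_p$. Every
nonzero element of $\Z_p$ then equals $ms_i$ for exactly $\lambda$ pairs
$(m,i)\in M\times J$.

Let $k=\ell^r$ with $\ell$ prime, so that $\ell\nmid\lambda$. The prime
$p$ is odd because $N$ is. Write $(p-1)/2=\ell^fd$ with $\ell\nmid d$.
Choose a surjective homomorphism $\psi$ from the multiplicative group of
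$\Z_p$ to $\Z_{\ell^f}$ with $\psi(-1)=0$. Taking exponents in
$[0,\ell^f)$, put
\[
A(x)=\sum_{m=1}^kx^{\psi(m)},\qquad B(x)=\sum_{i\in J}x^{\psi(s_i)},
\qquad U(x)=1+x+\cdots+x^{\ell^f-1}.
\]
Then $AB\equiv\lambda d\,U\pmod{x^{\ell^f}-1}$. Setting $x=1$ shows that
the exact power of $\ell$ in $B(1)$ is $\ell^{f-r}$.

Now $U$ is the product of the cyclotomic polynomials $\Phi_{\ell^j}$,
$1\le j\le f$. Each of them divides $A$ or $B$, has nonnegative
coefficients, and has the value $\ell$ at $1$. At most $f-r$ of them
divide $B$, so we can choose $r$ of them which divide $A$. Let $D$ be
the product of the other $f-r$. Then $AD$ is a multiple of $U$ and
$A(1)D(1)=\ell^f$, so $AD\equiv U\pmod{x^{\ell^f}-1}$.

Let $E$ be the set of exponents which occur in $D$. Since $D$ has
nonnegative integer coefficients, the last congruence shows that for
each nonzero $z\in\Z_p$ exactly one $m\in\{1,\ldots,k\}$ satisfies
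$\psi(z/m)\in E$. Choosing one element from each pair $\pm s$ in
$\psi^{-1}(E)$ gives the required set $S$.
\end{proof}

\section{Tilings from Perfect Codes and Splittings}\label{sec:exist}

Known constructions meet the necessary conditions of
Section~\ref{sec:non} in the ranges announced in the introduction.

\subsection{Perfect Codes}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $k>0$ be a real number which is not an integer.
Translates of the $(k,n)$-cross tile $\R^n$ if and only if one of the
following holds.
\begin{enumerate}
\item[\rm(i)] $2k+1$ is an integer and there is a perfect code of length
$n$ over $2k+1$ symbols.
\item[\rm(ii)] $k=\half$ and $n=3^t-1$ for some $t\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
A tiling exists in case (i) by Lemma~\ref{lem:round}(b), and in case
(ii) by the theorem of Buzaglo and Etzion~\cite{BE} quoted in the
introduction. Conversely, suppose that a translational tiling exists. If
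$k\ne\half$, then (i) follows from Theorem~\ref{thm:period} and
Lemma~\ref{lem:round}(b). If $k=\half$, then by Theorem~\ref{thm:half}
either (ii) holds, or $n=2^t-1$ and the binary Hamming code gives (i).
\end{proof}

\begin{theorem}\label{thm:congruent}
Let $n\ge2$ and $k>0$, and suppose that $q=2k+1$ is a power of two or is
not an integer. Then the following are equivalent.
\begin{enumerate}
\item[\rm(a)] Congruent copies of the $(k,n)$-cross tile $\R^n$.
\item[\rm(b)] Translates of the $(k,n)$-cross tile $\R^n$.
\item[\rm(c)] For some integer $t\ge1$, either $q$ is a power of two and
$n=(q^t-1)/(q-1)$, or $k=\half$ and $n=3^t-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} and the Hamming codes show that (c) implies (b),
and (b) trivially implies (a). Assume (a). If $k=\half$, then (c) is
Theorem~\ref{thm:half}. Otherwise Theorem~\ref{thm:period} shows that
$q$ is an integer, say $q=2^s$ with $s\ge2$, and that $N=2^a$ for some
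$a$. Since $N=1+n(q-1)\equiv1\pmod{2^s-1}$, we have $s\mid a$. Thus
$N=q^t$.
\end{proof}

\begin{remark}
A perfect dominating set of the grid $\Z^n$ is a set of vertices such
that each vertex outside it has exactly one neighbor in it. If all its
components are cubes with $a$ vertices on a side, then scaling by $1/a$
gives a tiling by the $(1/a,n)$-cross. The cases $a=1$ and $a=2$ are
those of~\cite{GW} and~\cite{BE}. By Theorem~\ref{thm:main} there is no
such set for $a\ge3$ and $n\ge2$.
\end{remark}

The following example is a geometric form of the familiar switching of
components in a perfect code. It shows that the tiles need not be
parallel.

\begin{example}\label{ex:rot}
Index the coordinates of the binary Hamming code $\mathcal H$ of length
$15$ by the nonzero vectors $h=(h_1,h_2,h_3,h_4)\in\Z_2^4$, so that
$\mathcal H=\{x:\sum_hx_hh=0\}$. Let $\mathcal R$ be the subcode defined
by $\sum_hh_3h_4x_h=0$. It is a proper subcode, as it omits the word
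with support $\{0010,0001,0011\}$. For $g\in\{1000,0100\}$ it contains
all the words with support $\{g,h,g+h\}$, $h\ne g$. So the union of the
Hamming spheres about the words of $\mathcal R$ is invariant under a
change of either of these two coordinates. In the tiling of $\R^{15}$ by
$(\half,15)$-crosses given by $\mathcal H$, the tiles which come from
$\mathcal R$ therefore fill a set of the form $\R^2\times W$. They can
be rotated together through any angle in the first factor, while the
other tiles stay fixed.
\end{example}

\subsection{Splittings}

For integers $k\ge1$ and $n\ge0$ let
$F_{k,n}=\{0\}\cup\{me_i:m\in M,\ 1\le i\le n\}\subseteq\Z^n$. The next
lemma is the usual product construction for splittings
(see~\cite{HS,SS}), stated so that it also applies to non-lattice
tilings.

\begin{lemma}\label{lem:product}
Let $p$ be $k$-split, $n\ge0$, and $2kn'+1=p(2kn+1)$. If the translates
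$F_{k,n}+t$, $t\in T$, partition $\Z^n$, then there is a set $T'$ such
that the translates $F_{k,n'}+t$, $t\in T'$, partition $\Z^{n'}$. If $T$
is a lattice, so is $T'$.
\end{lemma}
\begin{proof}
Let $S$ be as in the definition of a $k$-split prime. Then $n'=|S|+pn$.
Let $\phi:\Z^{n'}\to\Z_p\times\Z^n$ be the homomorphism which sends the
unit vectors to the elements $(s,0)$, $s\in S$, and $(z,e_i)$,
$z\in\Z_p$, $1\le i\le n$. Every $m\in M$ is invertible modulo $p$, so
$\phi$ maps $F_{k,n'}$ bijectively onto $\Z_p\times F_{k,n}$. Take
$T'=\phi^{-1}(\{0\}\times T)$.
\end{proof}

\begin{theorem}\label{thm:integer}
{\rm(a)} Let $k$ be a prime power, and suppose that all prime factors of
$2kn+1$ exceed $k$. Then translates of the $(k,n)$-cross tile $\R^n$ if
and only if all these primes are $k$-split, and in that case there is an
integer lattice tiling.

{\rm(b)} Let $k\in\{2,3,4\}$. Then translates of the $(k,n)$-cross tile
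$\R^n$ if and only if every prime factor $p>k$ of $2kn+1$ is $k$-split.
\end{theorem}
\begin{proof}
The conditions are necessary by Theorem~\ref{thm:split}. For sufficiency
in (a), start with the trivial tiling of $\Z^0$ and apply
Lemma~\ref{lem:product} once for each prime factor of $2kn+1$, counted
with multiplicity. This also proves (b) for $k=2$ and $k=3$, since
$4n+1$ is odd and $6n+1$ is coprime to $6$.

For $k=4$ write $8n+1=3^aN'$, where $N'$ is a product of $4$-split
primes. Then $N'\equiv1\pmod8$, so $a$ is even, say $a=2t$. The Hamming
code over nine symbols gives a partition of $\Z^{n_0}$ into translates
of $F_{4,n_0}$, where $n_0=(9^t-1)/8$; for $t=0$ use the trivial tiling.
Now apply Lemma~\ref{lem:product} for each prime factor of $N'$.
\end{proof}

\begin{example}
An odd prime $p$ is $2$-split exactly when $2$ has even order in the
multiplicative group of $\Z_p$ modulo $\pm1$. So translates of the
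$(2,n)$-cross tile $\R^n$ if and only if the multiplicative order of $2$
modulo each prime factor of $4n+1$ is divisible by four.
\end{example}

The case $k=1$ is covered by~\cite{GW}. Theorems~\ref{thm:congruent}
and~\ref{thm:integer} therefore determine the dimensions in which
translates of the $(k,n)$-cross tile, for every real $0<k<\frac92$ other
than $k=\frac52$. By Theorem~\ref{thm:main}, the dimensions for
$k=\frac52$ are exactly the lengths of the perfect codes over six
symbols.

\end{document}
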